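\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}

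\title{Twisting invariance of cuspidal branching laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} Let $G$ be a reductive group over a $p$-adic field $F$, let $Q$ be any algebraic subgroup and let $\nu$ be a rational character of $Q$ which is trivial on the split centre of $G$. We prove that the multiplicity of a smooth representation of $Q$ in a supercuspidal representation of $G$ does not change under twisting by $\chi \circ \nu$, for every character $\chi$ of $F^\times$ that is trivial on the roots of unity, however ramified. This property characterises supercuspidal representations and yields a Kirillov model for every pair $(Q,\nu)$. We also prove the unitary analogue for discrete series, over all local fields of characteristic zero. \end{abstract}

\section*{Introduction}

Periods of representations usually come in families indexed by a character, and one of the first things to ask about such a family is how the multiplicity depends on the character. The group $\mathrm{PGL}_2$ over a $p$-adic field already shows two behaviours. On a non-split torus, the characters occurring in a supercuspidal representation are selected by root numbers \cite{tunnell,saito}. On the split torus, the Kirillov model \cite{jl} shows that every character occurs exactly once. We prove here that the second behaviour is a general law, valid for all reductive groups and all their algebraic subgroups.

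\paragraph{The twisting problem.} Let $F$ be a local field of characteristic zero and let $\mu_F$ be its group of roots of unity. Bold letters denote algebraic groups over $F$ and the corresponding ordinary letters denote their $F$-points. Let $\bG$ be connected reductive, with maximal split central torus $\bA$. Let $\bQ$ be any algebraic subgroup of $\bG$ and let $\nu : \bQ \to \mathbb{G}_m$ be a character defined over $F$ and trivial on $\bQ \cap \bA$. For a character $\chi$ of $F^\times$ we write $\chi\nu$ for $\chi \circ \nu$. Given representations $\pi$ of $G$ and $\tau$ of $Q$, the problem is to describe the function:
$$\chi \mapsto \dim \Hom_Q(\pi, \tau \otimes \chi\nu) \in \mathbb{N} \cup \{\infty\}.$$

\paragraph{Earlier work.} Complete answers are available for particular models. The restriction to the mirabolic subgroup \cite{gk,bz} settles the case of supercuspidal representations and $\mathrm{GL}_{n-1} \subset \mathrm{GL}_n$. Trilinear forms on $\mathrm{GL}_2$ are treated in \cite{prasad_trilinear}, split Bessel functionals on $\mathrm{GSp}_4$ in \cite{rs}, and tensor products of principal series in real rank one in \cite{martin}. Arguments with invariant distributions tend to leave out some exceptional characters, as in the uniqueness theorem for twisted linear periods of \cite{cs}; see \cite{llx} for recent work on that model.

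The general results concern unramified families on spherical spaces. Euler--Poincar\'e characteristics are constant in such families when the multiplicities are finite \cite{as,prasad_ext}, and the distinction of their generic members is studied for symmetric spaces in \cite{cc}. Deformation cannot compare two characters with different restrictions to the units, and it says little when the multiplicities are infinite. The latter is the usual situation for non-spherical subgroups, such as most of the unipotent subgroups considered in \cite{lp}. For spherical subgroups, independence of $\chi$ is suggested by the shape of Wan's conjectural multiplicity formula \cite{wan}. For general $\bQ$ we know of no earlier result, and the question does not seem to have been recorded as a formal conjecture.

\paragraph{Supercuspidal representations.} In the next two statements, $F$ is $p$-adic and representations are smooth and complex.

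\begin{theorem} \label{smooth_intro} Let $\pi$ be an irreducible supercuspidal representation of $G$. For all pairs $(\bQ,\nu)$ as above, all smooth representations $\tau$ of $Q$ and all smooth characters $\chi$ of $F^\times$ trivial on $\mu_F$, we have:
$$\dim \Hom_Q(\pi, \tau \otimes \chi\nu) = \dim \Hom_Q(\pi,\tau).$$
Conversely, an irreducible representation with this property is supercuspidal. \end{theorem}

The group $\bQ$ need not be connected, reductive or spherical, and $\tau$ need not be admissible. Since $\mu_F$ is finite, the twisting problem for $\pi$ is reduced to finitely many characters. The condition on $\mu_F$ cannot be weakened in general. For example, if $\pi$ is a supercuspidal representation of $\mathrm{GL}_{a+b}(F)$, the multiplicity in $\pi$ of the representation $(\tau_1 \otimes \chi^{b} \circ \det) \boxtimes (\tau_2 \otimes \chi^{-a} \circ \det)$ of $\mathrm{GL}_a(F) \times \mathrm{GL}_b(F)$ depends on $\chi$ only through $\chi|_{\mu_F}$. The equality in Theorem \ref{smooth_intro} is also proved for $\ell$-modular cuspidal representations when $\ell$ is banal.

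The theorem forces the following generalisation of the Kirillov model.

\begin{theorem} \label{kirillov_intro} Let $\pi$ be irreducible supercuspidal. Assume that $\bA \subset \bQ$ and that $\nu$ has infinite order. Let $Q_0$ and $\Gamma$ be the kernel and the image of $\nu : Q \to F^\times$ and set $\mu_\Gamma = \mu_F \cap \Gamma$. Let $\tau$ be a smooth representation of $Q$ of at most countable dimension, such that $A$ acts trivially on $\pi \otimes \tau$. Then, as representations of $\Gamma$:
$$(\pi \otimes \tau)_{Q_0} \simeq \bigoplus_{\varepsilon \in \widehat{\mu_\Gamma}} \big(\ind_{\mu_\Gamma}^{\Gamma} \varepsilon\big)^{\oplus n(\varepsilon)},$$
where $n(\varepsilon) = \dim \Hom_Q(\pi \otimes \tau, \chi\nu)$ for any $\chi$ extending $\varepsilon$, and $n(\varepsilon)=\infty$ stands for a countable sum. \end{theorem}

\paragraph{Discrete series.} Now let $F$ be any local field of characteristic zero. Call an irreducible unitary representation of $G$ \emph{non-induced} if it is not contained in a representation unitarily induced from an irreducible unitary representation of a proper Levi subgroup. Discrete series are non-induced.

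\begin{theorem} \label{unitary_intro} Let $\pi$ be non-induced. For all pairs $(\bQ,\nu)$, all unitary representations $E$ of $Q$ and all unitary characters $\chi$ trivial on $\mu_F$, the representation $\pi$ occurs with the same multiplicity as a subrepresentation of $L^2(G/Q,E)$ and of $L^2(G/Q,E \otimes \chi\nu)$. Conversely, an irreducible unitary representation with this property is non-induced.

Moreover, if $\bA = 1$ and $\pi$ is a discrete series, then $\pi|_Q$ and $\pi|_Q \otimes \chi\nu$ are unitarily equivalent. \end{theorem}

The first assertion holds for every $\chi$, with no exceptional set. Our last statement places the twist on a larger group.

\begin{theorem} \label{induced_intro} Assume $\bA = 1$ and let $\bG \subset \bG'$ with $\bG'$ connected reductive. Let $\bP'$ be a parabolic subgroup of $\bG'$, let $\nu$ be a rational character of $\bP'$ and let $W$ be a smooth (resp. unitary) representation of $P'$. The multiplicity of an irreducible supercuspidal (resp. non-induced) representation of $G$ in the restriction of $\Ind_{P'}^{G'}(W \otimes \chi\nu)$ is the same for all smooth (resp. unitary) characters $\chi$ trivial on $\mu_F$. \end{theorem}

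Taking $\bG' = \bG \times \bG$, we see that the multiplicity of a discrete series in $\Ind_P^G(W \otimes \chi\nu) \otimes \rho$ is independent of such $\chi$, for any unitary representation $\rho$ of $G$.

\paragraph{The method.} We study the multiplicity of $\pi$ in a representation induced from $Q$, and we allow two operations. The first enlarges $Q$ by a unipotent group. The second is a Fourier expansion along an abelian normal subquotient, which replaces $Q$ by stabilisers. The aim is to reach either a group on which $\nu$ has finite order, where the twist disappears, or a parabolically induced representation, where $\pi$ does not occur.

To order these operations we use the deformation of Whittaker pairs of Gomez, Gourevitch and Sahi \cite{ggs1,ggs2}, including their analysis of critical values. It builds on root exchange \cite{grs} and on the raising of nilpotent orbits \cite{jls}, and it underlies the reduction algorithm for Fourier coefficients in \cite{ggkps}. What is new here is that the deformation carries along an arbitrary algebraic group with an arbitrary representation, and that this group dictates the direction. Lemma \ref{direction_lem} shows that a suitable direction exists for as long as $\nu$ has infinite order.

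\paragraph{Organisation of the paper.} Section \ref{prelim_sec} establishes the formal properties of multiplicities in the smooth and unitary settings. Section \ref{deformation_sec} proves the invariance under twisting for both at once. Section \ref{consequences_sec} derives the four theorems and ends with counter-examples showing that their hypotheses are needed.

\section{General preliminaries} \label{prelim_sec}

\subsection{Notations} \label{notations_sec}

All algebraic subgroups, characters and cocharacters are defined over $F$ unless we say otherwise. Dimensions and sums are taken in $\mathbb{N} \cup \{\infty\}$. In Sections \ref{prelim_sec} and \ref{deformation_sec}, the group $\bQ$ always contains $\bA$. We work in one of two settings, and in each we fix a non-trivial character $\psi$ of $F$.

\paragraph{The smooth setting.} The field $F$ is $p$-adic and the coefficient field $R$ is algebraically closed of characteristic $\ell \neq p$. We fix a smooth character $\omega$ of $A$. The category $\Rep(Q)$ consists of the smooth $R$-representations of $Q$ on which $A$ acts by $\omega$. The functors $\Ind$ and $\ind$ are unnormalised smooth and compact induction. Characters are smooth. We fix $\pi \in \Rep(G)$ irreducible, cuspidal and projective in $\Rep(G)$. Projectivity is automatic when $R = \mathbb{C}$ or when $\ell$ is banal \cite[Chap.~II]{vig}.

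\paragraph{The unitary setting.} The field $F$ is any local field of characteristic zero. The category $\Rep(Q)$ consists of the unitary representations of $Q$ on separable Hilbert spaces, and $\ind$ is unitary induction. Characters are unitary. We fix a non-induced $\pi \in \Rep(G)$.

Discrete series qualify. Indeed, suppose $\pi \subset \ind_P^G W$, where $P = MN$ is proper and $W$ is an irreducible unitary representation of $M$. By Frobenius reciprocity for smooth vectors, or for Harish-Chandra modules, the central character of $W$ gives a unitary normalised exponent of $\pi$ along $P$. The square-integrability criterion \cite[Th.~4.4.6]{casselman}, \cite[\S 5.1]{wallach} excludes this.

\paragraph{Multiplicities.} In both settings we put, for $E \in \Rep(Q)$:
$$m(Q,E) = \dim \Hom_G(\pi, \ind_Q^G E).$$
If $Q \subset Q'$ and $\eta$ is a character of $Q'$ trivial on $A$, induction in stages gives:
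\begin{equation} \label{stages_eq} m(Q,E \otimes \eta) = m\big(Q',(\ind_Q^{Q'} E) \otimes \eta\big). \end{equation}

\subsection{The functor $\Hom_G(\pi,-)$}

\begin{lem} \label{smooth_functor_lem} In the smooth setting, the functor $\Phi(E) = \Hom_G(\pi,\ind_Q^G E)$ is exact and commutes with direct sums and filtered colimits. Moreover $m(Q,E) = \dim \Hom_Q(\pi,E)$. \end{lem}

\begin{proof} Let $K$ be an open pro-$p$ subgroup of $G$ with $\pi^K \neq 0$, and extend $\omega$ to $KA$ trivially on $K$. Then $\pi$ is a quotient of $\ind_{KA}^G \omega$, hence a direct factor. So the Hecke algebra of $(KA,\omega)$ contains an idempotent $e_\pi$ with $\Hom_G(\pi,V) = e_\pi V^K$, functorially in $V \in \Rep(G)$. The first claim follows because:
$$(\ind_Q^G E)^K = \bigoplus_{x \in Q \backslash G / K} E^{Q \cap xKx^{-1}}.$$

By Frobenius reciprocity $\Hom_Q(\pi,E) = e_\pi (\Ind_Q^G E)^K$, and this space contains $\Phi(E)$. We must prove equality when $\Phi(E)$ has finite dimension. In that case all elements of $\Phi(E)$ are supported in $QC$ for one compact set $C$. Let $\Omega$ be the support of $e_\pi$, which is compact modulo $A$. Write $\varphi \in (\Ind_Q^G E)^K$ as the locally finite sum of its restrictions $\varphi_x$ to the double cosets $QxK$. The function $e_\pi \varphi_x$ lies in $\Phi(E)$ and is supported in $Qx\Omega^{-1}$. So it vanishes unless $x \in QC\Omega$, a set which meets only finitely many double cosets. Hence $e_\pi\varphi \in \Phi(E)$. \end{proof}

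\begin{lem} \label{integral_lem} In the unitary setting, let $\Pi = \int^\oplus \Pi_y \, dy$ be a direct integral of unitary representations of $G$. Then the spaces $\Hom_G(\pi,\Pi_y)$ form a measurable field and $\Hom_G(\pi,\Pi) \simeq \int^\oplus \Hom_G(\pi,\Pi_y) \, dy$. In particular, the dimension of $\Hom_G(\pi,\Pi)$ is determined by the measure and by the function $y \mapsto \dim \Hom_G(\pi,\Pi_y)$. \end{lem}

\begin{proof} The group $G$ is liminal \cite{hc,bernstein}, so $\pi(C^*(G))$ is the algebra of compact operators. Choose a dense sequence $(a_n)$ in the kernel of $\pi$ on $C^*(G)$. Choose also $c \in C^*(G)$ such that $\pi(c)$ is the orthogonal projection onto the line spanned by a unit vector $v$. In any unitary representation, the vectors killed by all $a_n$ form the $\pi$-isotypic part. So $T \mapsto Tv$ identifies $\Hom_G(\pi,\Pi)$ with the common kernel of the operators $\Pi(a_n)$ and $\Pi(c)-1$. The common kernel of countably many decomposable operators is the direct integral of the common kernels in the fibres. \end{proof}

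\begin{lem} \label{vanishing_lem} Let $P=MN$ be a proper parabolic subgroup of $G$. If $N \subset Q \subset P$ and $N$ acts trivially on $E \in \Rep(Q)$, then $m(Q,E) = 0$. \end{lem}

\begin{proof} The group $N$ acts trivially on $W = \ind_Q^P E$. In the smooth setting, we have $\Hom_G(\pi,\ind_P^G W) = \Hom_M(\pi_N,W) = 0$. In the unitary setting, write $W$ as a direct integral of irreducible representations of $M$. Induction commutes with direct integrals \cite[Th.~10.1]{mackey1}, so Lemma \ref{integral_lem} gives the result. \end{proof}

\subsection{Localisation along orbits} \label{localisation_sec}

\paragraph{Packets of orbits.} Let $\bQ$ act on an $F$-variety $\bX$. By Rosenlicht's theorem \cite{rosenlicht} and noetherian induction, $\bX$ has a finite filtration by stable open subsets whose successive differences $\bX_i$ admit geometric quotients $\bX_i \to \mathbf{Y}_i$. A non-empty fibre of $X_i \to Y_i$ is the set of $F$-points of one geometric orbit. Orbit maps are smooth in characteristic zero, so each $Q$-orbit $Qx$ is open in its fibre and homeomorphic to $Q/Q_x$. In particular all $Q$-orbits in $X$ are locally closed, and the orbit space is countably separated \cite{glimm}.

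The next lemma is a form of the localisation principle of \cite{gk,bz}. We localise first to packets of orbits with a Hausdorff parameter space and then to single orbits, as is done with modular coefficients in \cite[\S 2.3]{trias}. The facts on $l$-sheaves that we use \cite[1.14, 1.16, 2.23]{bz} hold over any coefficient field.

\begin{lem} \label{localisation_lem} In the smooth setting, let $\mathcal{E}$ be a $Q$-equivariant $l$-sheaf on $X$. Assume that $\bA$ acts trivially on $\bX$ and that $A$ acts on the stalks by $\omega$. Then:
$$m\big(Q,\Gamma_c(X,\mathcal{E})\big) = \sum_{x \in Q \backslash X} m(Q_x,\mathcal{E}_x).$$ \end{lem}

\begin{proof} By exactness of $\Phi$ we may assume $X = X_i$, with quotient map $q : X \to Y$. The space $E = \Gamma_c(X,\mathcal{E})$ is a non-degenerate $C_c^\infty(Y)$-module, and this action commutes with $Q$. Its stalk at $y$ is the colimit of the factors $1_U E$ over the compact open neighbourhoods $U$ of $y$, and it equals $E_y = \Gamma_c(q^{-1}(y),\mathcal{E})$. By Lemma \ref{smooth_functor_lem}, $\Phi(E)$ is a non-degenerate $C_c^\infty(Y)$-module with stalks $\Phi(E_y)$.

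Such a module maps onto the sum of any finitely many distinct stalks, and it embeds in the product of all its stalks. Therefore $\dim \Phi(E) = \sum_y \dim \Phi(E_y)$. Finally $q^{-1}(y)$ is a disjoint union of open orbits, so $E_y$ is the direct sum of the corresponding representations $\ind_{Q_x}^Q \mathcal{E}_x$. We conclude by \eqref{stages_eq}. \end{proof}

\paragraph{Fourier expansion.} Let $\bB' \subset \bB$ be normal unipotent subgroups of $\bQ$ such that $\mathfrak{b} = \bB/\bB'$ is a vector space on which $\bQ$ acts linearly. Let $\mathfrak{b}_0 \subset \mathfrak{b}$ be a $\bQ$-stable subspace and let $\xi_0$ be a $\bQ$-invariant linear form on $\mathfrak{b}_0$. Let $\Xi \subset \mathfrak{b}^*$ be the affine space of extensions of $\xi_0$.

\begin{prop} \label{fourier_prop} In either setting, let $\eta$ be a character of $Q$ trivial on $A$ and on $B$. Suppose that each $Q$-orbit in $\Xi$ contains a point $\xi$ such that $m(Q_\xi,E' \otimes \eta) = m(Q_\xi,E')$ for all $E' \in \Rep(Q_\xi)$ on which $B$ acts by $\psi \circ \xi$. Then $m(Q,E \otimes \eta) = m(Q,E)$ for all $E \in \Rep(Q)$ on which $B'$ acts trivially and $\mathfrak{b}_0$ acts by $\psi \circ \xi_0$. \end{prop}

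\begin{proof} In the smooth setting, the Fourier transform makes $E$ a non-degenerate $C_c^\infty(\mathfrak{b}^*)$-module. So $E$ is the space of compactly supported sections of a $Q$-equivariant $l$-sheaf $\mathcal{E}$ on $\mathfrak{b}^*$, whose stalk at $\xi$ is the space of $(B,\psi \circ \xi)$-coinvariants of $E$. The stalks vanish outside $\Xi$, and the sheaf attached to $E \otimes \eta$ is $\mathcal{E} \otimes \eta$. The two sums given by Lemma \ref{localisation_lem} then agree term by term.

In the unitary setting, the spectral measure of $\mathfrak{b}$ is a system of imprimitivity for $E$ concentrated on $\Xi$. The orbit space is countably separated, so Mackey's theory \cite[Chap.~3]{mackey2} gives $E \simeq \int^\oplus_{Q \backslash \Xi} E_y \, dy$. Here, for almost all orbits $y$ and any $\xi \in y$, we have $E_y \simeq \ind_{Q_\xi}^Q E'$ with $B$ acting on $E'$ by $\psi \circ \xi$. By \eqref{stages_eq} and the hypothesis, $m(Q,E_y \otimes \eta) = m(Q,E_y)$ almost everywhere. Now apply Lemma \ref{integral_lem} to $\int^\oplus \ind_Q^G E_y \, dy$ and to $\int^\oplus \ind_Q^G (E_y \otimes \eta) \, dy$. \end{proof}

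\section{Deforming a subgroup} \label{deformation_sec}

Everything in this section holds in both settings.

\subsection{Whittaker triples}

\paragraph{Gradings.} Fix a non-degenerate invariant symmetric bilinear form $\langle \ , \ \rangle$ on $\g = \mathrm{Lie}(\bG)$. A \emph{fractional cocharacter} is a rational multiple of a cocharacter of $\bG$. Two commuting fractional cocharacters can be added. A fractional cocharacter $S$ defines a grading $\g = \bigoplus_{r \in \mathbb{Q}} \g^S_r$ and a parabolic subgroup $\bP_S = \bM_S \ltimes \bU^S_{>0}$, where $\bM_S$ is the centraliser of $S$. This parabolic is proper unless $S$ is central. For $r>0$ we write $\bU^S_{\geq r}$ and $\bU^S_{>r}$ for the normal subgroups of $\bP_S$ with Lie algebras $\g^S_{\geq r}$ and $\g^S_{>r}$.

The exponential identifies $\g_1^S$ with $\bU^S_{\geq 1}/\bU^S_{>1}$, and $\bU^S_{>0}$ acts trivially on this quotient. So each $f \in \g^S_{-1}$ defines a character $\psi_f(\exp x) = \psi(\langle f,x \rangle)$ of $U^S_{\geq 1}$. This character is trivial on $U^S_{>1}$. It is fixed by $U^S_{>0}$ and by $M_S \cap G_f$, where $\bG_f$ is the centraliser of $f$.

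\begin{defi} A \emph{Whittaker triple} $(S,f,\bL)$ consists of a fractional cocharacter $S$, an element $f \in \g^S_{-1}$ and an algebraic group $\bL$ with $\bA \subset \bL \subset \bM_S \cap \bG_f$. Its \emph{group} is $\bQ = \bL \ltimes \bU^S_{>0}$. The triple is \emph{good} if:
$$m(Q,E \otimes \chi\nu) = m(Q,E)$$
for all characters $\nu : \bQ \to \mathbb{G}_m$ trivial on $\bA$, all characters $\chi$ of $F^\times$ trivial on $\mu_F$ and all $E \in \Rep(Q)$ on which $U^S_{\geq 1}$ acts by $\psi_f$. \end{defi}

\begin{theo} \label{main_thm} Every Whittaker triple is good. \end{theo}

The triple $(0,0,\bQ)$ has group $\bQ$ and imposes no condition on $E$. This is the case we want, and the other triples are needed for the induction.

\paragraph{$\mathfrak{sl}_2$-triples.} Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\g$, possibly zero. We write $H$ for the fractional cocharacter with derivative $h/2$, so that $f \in \g^H_{-1}$. We use the following classical facts \cite[Chap.~3]{cm}. We have $\g = [\g,f] \oplus \g_e$, where $\g_e$ is the centraliser of $e$. The group $\bG_f$ is contained in $\bP_{-H}$. The group $\bC = \bG_f \cap \bM_H$ is the centraliser of $(e,h,f)$ and is reductive, though possibly disconnected.

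\subsection{Choosing a direction}

\begin{lem} \label{direction_lem} Let $(S,f,\bL)$ be a Whittaker triple, and assume that $\bL$ has a character $\nu$ of infinite order which is trivial on $\bA$. Then there exist an $\mathfrak{sl}_2$-triple $(e,h,f)$, a fractional cocharacter $Z$ centralising it and $c \in \{0,1\}$ such that:
\begin{itemize}
\item $Z$ is not central in $\bG$;
\item $S$ and $H + cZ$ define the same grading of $\g$;
\item $\bL \subset \bP_Z$.
\end{itemize} \end{lem}

\begin{proof} The element $f$ is nilpotent, so it belongs to an $\mathfrak{sl}_2$-triple $(e',h',f)$. The component $h$ of $h'$ in $\g_0^S$ lies in $[\g,f]$ and satisfies $[h,f] = -2f$. Morozov's lemma completes $(h,f)$ to a triple $(e,h,f)$, and we may replace $e$ by its component in $\g_1^S$. Then $H$ commutes with $S$, and $S-H$ centralises $(e,h,f)$.

Suppose that $S - H$ is not central. We take $Z = S-H$ and $c=1$. On $\bM_S$, conjugation by $Z$ agrees with conjugation by $-H$. Hence $\bL \subset \bM_S \cap \bP_{-H} \subset \bP_Z$.

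Suppose now that $S-H$ is central, so that $\bL \subset \bC$. We take $c=0$ and look for $Z$ among the cocharacters of $\bC$. Let $\bN$ be the unipotent radical of $\bL$.

If $\bN = 1$, then $\nu$ is non-trivial on the connected centre $\mathbf{T}$ of $\bL^\circ$. Choose a cocharacter $\lambda$ of $\mathbf{T}$ over $\bar{F}$ with $\nu \circ \lambda \neq 1$. The Galois group and $\bL(\bar{F})$ generate a finite group of automorphisms of the cocharacter lattice of $\mathbf{T}$, and this group preserves the pairing with $\nu$. Let $Z$ be the sum of the orbit of $\lambda$. It is defined over $F$, it is central in $\bL$ and $\nu \circ Z \neq 1$. So $\bL \subset \bM_Z$. As $\nu$ is trivial on $\bA$, the cocharacter $Z$ is not central in $\bG$.

If $\bN \neq 1$, the Borel--Tits construction \cite[\S\S 2--3]{bt} gives a parabolic $F$-subgroup $\bP$ of $\bC^\circ$ whose unipotent radical $\bU$ contains $\bN$, and which is stable under all automorphisms of $\bC^\circ$ preserving $\bN$. So $\bL$ lies in the normaliser $\widetilde{\bP}$ of $\bP$ in $\bC$, whose identity component is $\bP$. By Mostow's theorem \cite{mostow} we can write $\bL = \bL_0 \ltimes \bN$ and $\widetilde{\bP} = \widetilde{\bM} \ltimes \bU$ over $F$, with $\bL_0 \subset \widetilde{\bM}$. Let $Z$ be the sum of the coroots of $\bC^\circ$ attached to the roots in $\bU$ of a maximal torus of $\widetilde{\bM}^\circ$. It is central in $\widetilde{\bM}^\circ$ and independent of the torus. It is therefore defined over $F$ and centralised by $\widetilde{\bM}$. Its weights on $\bU \neq 1$ are positive. So $Z$ is not central in $\bG$ and $\bL \subset \widetilde{\bP} \subset \bP_Z$. \end{proof}

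\subsection{Moving along a ray}

Fix an $\mathfrak{sl}_2$-triple $(e,h,f)$ and a non-central fractional cocharacter $Z$ centralising it. For rational $t \geq 0$ put $S_t = H + tZ$. We abbreviate the superscript $S_t$ to $t$. Let $\g(a,b)$ be the subspace of $\g$ of weight $a$ for $H$ and of weight $b$ for $Z$. It has weight $a+tb$ for $S_t$ and it is dual to $\g(-a,-b)$. We have $f \in \g(-1,0)$, so $f \in \g^t_{-1}$ for all $t$.

We call $t>0$ \emph{critical} if $a + tb \in \{0,1\}$ for some $(a,b)$ with $b \neq 0$ and $\g(a,b) \neq 0$. There are finitely many critical values, and they are rational. If $u>0$ is not critical, then $\bM_{S_u} = \bM_H \cap \bM_Z$.

\paragraph{Enlarging the group.}

\begin{lem} \label{enlarge_lem} Let $0 \leq t < u$, with no critical value in $(t,u]$. Let $(S_t,f,\bL)$ be a Whittaker triple with $\bL \subset \bP_Z$, and let $\bL'$ be the image of $\bL$ under the projection $\bP_Z \to \bM_Z$. Then $(S_u,f,\bL')$ is a Whittaker triple. If it is good, then $(S_t,f,\bL)$ is good. \end{lem}

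\begin{proof} The projection of an element of $\bP_Z$ is a limit of its conjugates under $Z$. The closed subgroup $\bM_{S_t} \cap \bG_f$ is normalised by $Z$, so $\bL' \subset \bM_{S_t} \cap \bM_Z \cap \bG_f = \bM_{S_u} \cap \bG_f$. This proves the first claim.

Let $\bQ$ and $\bQ'$ be the groups of $(S_t,f,\bL)$ and $(S_u,f,\bL')$. For the weights $(a,b)$ occurring in $\g$, the assumption on $(t,u]$ gives:
\begin{align*}
a+ub > 0 \ &\Longleftrightarrow \ a+tb>0, \text{ or } a+tb = 0 \text{ and } b>0; \\
a+ub \geq 1 \ &\Longleftrightarrow \ a+tb>1, \text{ or } a+tb = 1 \text{ and } b \geq 0.
\end{align*}
Therefore $\bU^u_{>0} = (\bM_{S_t} \cap \bU^Z_{>0}) \cdot \bU^t_{>0}$ and $\bU^u_{\geq 1} \subset \bU^t_{\geq 1}$. Since $\bL \subset \bL' \cdot (\bM_{S_t} \cap \bU^Z_{>0})$, we get $\bQ \subset \bQ'$. The map $\bQ \to \bQ'/\bU^u_{>0} = \bL'$ is surjective with unipotent kernel. So every character $\nu$ of $\bQ$ factors through $\bL'$ and extends to $\bQ'$.

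Let $E \in \Rep(Q)$ be such that $U^t_{\geq 1}$ acts by $\psi_f$. The group $U^u_{\geq 1}$ is normal in $Q'$ and acts on $E$ by a character which $Q'$ fixes. So it acts on $\ind_Q^{Q'} E$ by the same character $\psi_f$. The result follows from \eqref{stages_eq}, applied with $\eta = 1$ and with $\eta = \chi\nu$. \end{proof}

\paragraph{Reaching a critical value.} Let $t>0$. We write $\g_r^{t,-}$ for the sum of the spaces $\g(a,b)$ with $a+tb = r$ and $b<0$. Let $\bV$ be the unipotent subgroup of $\bM_{S_t}$ with Lie algebra $\g_0^{t,-}$. It acts on the affine space $\Xi = f + \g_{-1}^{t,-}$. The following dichotomy is essentially contained in \cite{ggs2}, and we include its short proof.

\begin{lem} \label{dichotomy_lem} The stabiliser of $f$ in $\bV$ is trivial. If $f' \in \Xi$ is not $V$-conjugate to $f$, then $\dim \bG \cdot f' > \dim \bG \cdot f$. \end{lem}

\begin{proof} On $\g_0^{t,-}$ the weights of $H$ are $a = -tb > 0$, whereas $\bG_f \subset \bP_{-H}$. This gives the first claim.

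Write $f' = f + \sum_{b<0} x_b$, where $x_b$ has $Z$-weight $b$. Let $y \in \g_0^{t,-}$ have $Z$-weight $b$. Conjugation by $\exp y$ adds $[y,f]$ to $x_b$ and does not change the components of larger weight. The decomposition $\g = [\g,f] \oplus \g_e$ respects the bigrading. So, treating the weights $b<0$ in decreasing order, we can conjugate $f'$ under $V$ to an element $f + x$ with $x \in \g_e \cap \g_{-1}^{t,-}$. By assumption $x \neq 0$.

Let $\lambda$ be a cocharacter which is a positive multiple of $-Z$. Then $s \mapsto \lambda(s) \cdot (f+x)$ is a non-constant curve in $(\bG \cdot f') \cap (f + \g_e)$, and it tends to $f$ as $s \to 0$. So $f$ lies in the closure of $\bG \cdot f'$. On the other hand $f$ is an isolated point of $(\bG \cdot f) \cap (f+\g_e)$, because $[\g,f] \cap \g_e = 0$. Hence the two orbits are distinct, and $\bG \cdot f$ lies in the boundary of $\bG \cdot f'$. \end{proof}

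\begin{lem} \label{critical_lem} Let $0<u<t$, with no critical value in $[u,t)$, and let $(S_u,f,\bL)$ be a Whittaker triple. Suppose that $(S_t,f,\bL)$ is good, and that all Whittaker triples $(S',f',\bL'')$ with $\dim \bG \cdot f' > \dim \bG \cdot f$ are good. Then $(S_u,f,\bL)$ is good. \end{lem}

\begin{proof} As $u$ is not critical, $\bL$ centralises $H$ and $Z$. So $(S_t,f,\bL)$ is a Whittaker triple and $\bL$ normalises $\bV$. This time the weights satisfy:
\begin{align*}
a+ub > 0 \ &\Longleftrightarrow \ a+tb>0, \text{ or } a+tb = 0 \text{ and } b<0; \\
a+ub \geq 1 \ &\Longleftrightarrow \ a+tb>1, \text{ or } a+tb = 1 \text{ and } b \leq 0.
\end{align*}
So the group of $(S_u,f,\bL)$ is $\bQ = (\bL\bV) \ltimes \bU^t_{>0}$, and $\bU^t_{>1} \subset \bU^u_{\geq 1} \subset \bU^t_{\geq 1}$.

We apply Proposition \ref{fourier_prop} with $\eta = \chi\nu$, $\bB = \bU^t_{\geq 1}$ and $\bB' = \bU^t_{>1}$. Thus $\mathfrak{b} = \g_1^t$ and $\mathfrak{b}^* = \g^t_{-1}$. We take for $\mathfrak{b}_0$ the image of $\bU^u_{\geq 1}$, which is the part of $\g_1^t$ where $b \leq 0$, and for $\xi_0$ the form given by $f$. The representations $E$ in that proposition are exactly those on which $U^u_{\geq 1}$ acts by $\psi_f$. The space of extensions of $\xi_0$ is $\Xi = f + \g_{-1}^{t,-}$.

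For $f' \in \Xi$, the stabiliser of $f'$ in $\bQ$ is the group of the Whittaker triple $(S_t,f',(\bL\bV)_{f'})$. It is therefore enough to find, in each $Q$-orbit of $\Xi$, a point $f'$ for which this triple is good. In the orbit of $f$ we take $f'=f$. Then $(\bL\bV)_f = \bL$ by Lemma \ref{dichotomy_lem}, and the first hypothesis applies. In any other orbit, Lemma \ref{dichotomy_lem} shows that the second hypothesis applies. \end{proof}

\paragraph{The end of the ray.}

\begin{lem} \label{end_lem} If $u>0$ is larger than all critical values, every Whittaker triple $(S_u,f,\bL)$ is good. \end{lem}

\begin{proof} Let $(a,b)$ be a weight with $b \neq 0$. The function $s \mapsto a+sb$ takes neither of the values $0$ and $1$ on $[u,\infty)$. Looking at its limit, we find $a+ub>1$ if $b>0$ and $a+ub<0$ if $b<0$. As $\bL \subset \bM_Z$, the group $\bQ$ of the triple satisfies:
$$\bU^Z_{>0} \subset \bU^u_{>1} \subset \bQ \subset \bP_Z.$$
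So if $U^u_{\geq 1}$ acts on $E$ by $\psi_f$, the unipotent radical of the proper parabolic $P_Z$ acts trivially on $E$ and on $E \otimes \chi\nu$. Both multiplicities are zero by Lemma \ref{vanishing_lem}. \end{proof}

\subsection{Proof of Theorem \ref{main_thm}}

We use descending induction on $\dim \bG \cdot f$. Let $(S,f,\bL)$ be a Whittaker triple and suppose that all triples with an orbit of larger dimension are good.

If a character $\nu$ of its group $\bQ$ has finite order, then $\nu(Q) \subset \mu_F$ and $\chi\nu = 1$. So we may assume that $\bQ$, or equivalently $\bL$, has a character of infinite order trivial on $\bA$. Take $H$, $Z$ and $c$ as in Lemma \ref{direction_lem}. Goodness depends on $S$ only through the grading, so we may assume $S = S_c$. Let $\bL'$ be the image of $\bL$ in $\bM_Z$. Let $t_1 < \dots < t_k$ be the critical values larger than $t_0 = c$, and choose rational numbers $u_i$ with:
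$$t_0 < u_0 < t_1 < u_1 < \dots < t_k < u_k.$$
The triple $(S_{u_k},f,\bL')$ is good by Lemma \ref{end_lem}. Suppose $(S_{u_i},f,\bL')$ is good for some $i \geq 1$. Since $\bL'$ is its own image in $\bM_Z$, Lemma \ref{enlarge_lem} shows that $(S_{t_i},f,\bL')$ is good. Then Lemma \ref{critical_lem} and the induction hypothesis show that $(S_{u_{i-1}},f,\bL')$ is good. After $k$ steps we find that $(S_{u_0},f,\bL')$ is good. A last application of Lemma \ref{enlarge_lem} shows that $(S_{t_0},f,\bL)$ is good. \qed

\section{Consequences for branching laws} \label{consequences_sec}

We return to an arbitrary subgroup $\bQ$, with $\nu$ trivial on $\bQ \cap \bA$. We set $\bQ' = \bQ\bA$ and extend $\nu$ to $\bQ'$ trivially on $\bA$. The converse assertions of Theorems \ref{smooth_intro} and \ref{unitary_intro} are proved in Section \ref{counter_sec}.

\subsection{Supercuspidal representations}

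\begin{proof}[Proof of Theorem \ref{smooth_intro}] We work in the smooth setting, where $\omega$ is the character by which $A$ acts on $\pi$. The argument thus covers the banal modular case too. Let $E$ be the subspace of $\Ind_Q^{Q'} \tau$ on which $A$ acts by $\omega$. Replacing $\tau$ by $\tau \otimes \chi\nu$ replaces $E$ by $E \otimes \chi\nu$. Frobenius reciprocity and Lemma \ref{smooth_functor_lem} give:
$$\dim \Hom_Q(\pi,\tau \otimes \chi\nu) = \dim \Hom_{Q'}(\pi,E \otimes \chi\nu) = m(Q',E \otimes \chi\nu).$$
By Theorem \ref{main_thm} for the triple $(0,0,\bQ')$, the last term equals $m(Q',E)$. \end{proof}

\begin{proof}[Proof of Theorem \ref{kirillov_intro}] The morphism $\nu$ is smooth, so $\Gamma$ is open in $F^\times$ and $Q/Q_0 \simeq \Gamma$. A Levi factor of $\bQ$ has a cocharacter on which $\nu$ is non-trivial, by the averaging argument of Lemma \ref{direction_lem}. So $\Gamma$ is not compact, and $\Gamma \simeq \Gamma_0 \times \mathbb{Z}$ with $\Gamma_0$ compact.

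Set $J = (\pi \otimes \tau)_{Q_0}$. For any smooth representation $J'$ of $\Gamma$ we have:
$$\Hom_\Gamma(J,J') = \Hom_G\big(\pi,\Ind_Q^G \Hom_{\mathbb{C}}(\tau,J')^\infty\big),$$
where $\infty$ denotes smooth vectors. The right-hand side is a composite of exact functors of $J'$, so $J$ is projective. Decompose $J = \bigoplus_\theta J_\theta$ according to the characters $\theta$ of $\Gamma_0$. Each $J_\theta$ is projective over the principal ideal domain $\mathbb{C}[\mathbb{Z}]$, hence free, and its rank $r(\theta)$ is at most countable. For any character $\chi$ of $F^\times$ extending $\theta$, we have in $\mathbb{N} \cup \{\infty\}$:
$$r(\theta) = \dim \Hom_\Gamma(J,\chi) = \dim \Hom_Q(\pi,\tau^\vee \otimes \chi\nu).$$
A character of $\Gamma$ trivial on $\mu_\Gamma$ extends to a character of $F^\times$ trivial on $\mu_F$. So Theorem \ref{smooth_intro} shows that $r(\theta)$ depends only on $\varepsilon = \theta|_{\mu_\Gamma}$. It remains to observe that $\ind_{\mu_\Gamma}^\Gamma \varepsilon$ is the direct sum, over the characters $\theta$ extending $\varepsilon$, of the free modules $\ind_{\Gamma_0}^\Gamma \theta$ of rank one. \end{proof}

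\subsection{Discrete series and induced representations}

\begin{proof}[Proof of Theorem \ref{unitary_intro}] For the first assertion, induce from $Q$ to $Q'$ and apply Theorem \ref{main_thm} to $(0,0,\bQ')$ in the unitary setting.

Now let $\bA = 1$ and let $\pi$ be a discrete series. We use Mackey's reciprocity argument. The group $Q$ is of type I \cite{be}. So its two-sided regular representation is $\int^\oplus \tau \boxtimes \bar{\tau} \, d\tau$, where $d\tau$ is a Plancherel measure on the unitary dual of $Q$ \cite{dm}. Inducing from $Q \times Q$ to $G \times Q$, we obtain:
$$L^2(G) \simeq \int^\oplus (\ind_Q^G \tau) \boxtimes \bar{\tau} \, d\tau.$$
We apply $\Hom_G(\pi,-)$ to both sides. The left-hand side gives $\bar{\pi}|_Q$. By Lemma \ref{integral_lem} and complex conjugation:
$$\pi|_Q \simeq \int^\oplus m(Q,\tau) \, \tau \, d\tau.$$
The map $\tau \mapsto \tau \otimes \chi\nu$ preserves the class of $d\tau$, because the regular representation is equivalent to its twists. It preserves $m(Q,\tau)$ by the first assertion. Hence $\pi|_Q \otimes \chi\nu \simeq \pi|_Q$. \end{proof}

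\begin{proof}[Proof of Theorem \ref{induced_intro}] Let $\bX = \bG'/\bP'$, so that $X = G'/P'$. For $x = gP'$, conjugation by $g$ turns $W$ into a representation $W_x$ of $G_x = G \cap gP'g^{-1}$, and it turns $\nu$ into a character $\nu_x$ of $\bG_x$. Theorem \ref{main_thm} gives $m(G_x,W_x \otimes \chi\nu_x) = m(G_x,W_x)$ for all $x$.

In the smooth case, $\Ind_{P'}^{G'}(W \otimes \chi\nu)$ is the space of sections of an equivariant $l$-sheaf on the compact space $X$, with stalks $W_x \otimes \chi\nu_x$. We conclude by Lemma \ref{localisation_lem} with $\bQ = \bG$. The multiplicities of $\pi$ as a subrepresentation and as a quotient agree, since $\pi$ is both projective and injective.

In the unitary case, the space $G \backslash X$ is countably separated by Section \ref{localisation_sec}. Mackey's subgroup theorem \cite[Th.~12.1]{mackey1} identifies the restriction with $\int^\oplus_{G \backslash X} \ind_{G_x}^G(W_x \otimes \chi\nu_x) \, dx$, for a measure independent of $\chi$. We conclude by Lemma \ref{integral_lem}. \end{proof}

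\subsection{Counter-examples outside the hypotheses} \label{counter_sec}

\paragraph{Other representations.} Let $\pi$ be an irreducible smooth complex representation with $\pi_N \neq 0$ for a proper parabolic $P = MN$. Take $\bQ = \bP$, let $\nu$ be the determinant on $\mathrm{Lie}(\bN)$ and let $\tau$ be an irreducible quotient of $\pi_N$. Then $\Hom_P(\pi,\tau) \neq 0$. The representations $\tau \otimes |\nu|^s$, for $s$ real, have distinct central characters, and $\pi_N$ has finite length. So $\Hom_P(\pi,\tau \otimes |\nu|^s) = 0$ for large $s$. This proves the converse in Theorem \ref{smooth_intro}.

Similarly, let $\pi \subset \ind_P^G W$ with $\pi$ and $W$ irreducible unitary and $P$ proper. Whenever $\pi \subset \ind_P^G(W \otimes |\nu|^{is})$, Frobenius reciprocity shows that the central character of $W \otimes |\nu|^{is}$ gives an exponent of $\pi$ along $P$. There are only finitely many exponents, so this inclusion fails for some real $s$. This proves the converse in Theorem \ref{unitary_intro}.

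\paragraph{Roots of unity.} Let $F$ be $p$-adic, let $n = |\mu_F|$ and let $\pi$ be a supercuspidal representation of $\mathrm{SL}_n(F)$. Take for $\bQ$ the diagonal torus, for $\nu$ its first coordinate and for $\tau$ the restriction $\pi|_Q$. Then $\Hom_Q(\pi,\tau) \neq 0$. Since $\nu$ maps the centre of $\mathrm{SL}_n(F)$ onto $\mu_F$, we have $\Hom_Q(\pi,\tau \otimes \chi\nu) = 0$ as soon as $\chi$ is non-trivial on $\mu_F$.

\paragraph{Non-split tori.} The target $\mathbb{G}_m$ of $\nu$ cannot be replaced by an arbitrary torus. Let $\pi$ be a supercuspidal representation of $\mathrm{PGL}_2(F)$ and let $T$ be a non-split maximal torus. By \cite{tunnell,saito}, the characters of $T$ missing from $\pi$ are those occurring in its Jacquet--Langlands transfer, so they form a finite non-empty set. This set is not stable under the infinite group of characters of $T$ that are trivial on its torsion subgroup.

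\end{document}
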